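\documentclass[twocolumn,amsmath,amssymb,prl]{revtex4}
\usepackage{braket}
\newcommand{\1}{\uparrow}
\newcommand{\2}{\downarrow}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tO}{\tilde{\Omega}}
\newcommand{\bO}{\bar{\Omega}}
\newcommand{\EB}{E_{\rm BMF}}

\begin{document}
\title{Beyond-mean-field energy of a Rabi-coupled Bose-Einstein condensate under an arbitrary periodic drive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the beyond-mean-field (BMF) energy of a coherently coupled Bose-Einstein condensate with any number of internal states, any scattering lengths, and any static or time-periodic drive. At the Lee-Huang-Yang (LHY) order it is a single integral of the growth rate of the Bogoliubov modes, continued to negative kinetic energy. For two statically coupled states this extends the equation of state of Lavoine {\it et al.}, derived at the point of vanishing mean field, to arbitrary detuning and interactions. For every drive that causes no heating we prove sharp two-sided bounds. At vanishing mean field they place the BMF energy between the LHY value of the uncoupled mixture and the static result at the mean Rabi frequency. We find the equation of state under trains of Lorentzian $\pi$ pulses, correct the pulses so that no mode grows, and show that they approach the lower bound. Such pulses restore the $n^{5/2}$ law at large mean Rabi frequency, where the gas is protected against magnetic field noise.
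\end{abstract}

\maketitle

The zero-point motion of Bogoliubov modes gives a small contribution to the energy of a dilute Bose gas, the LHY term \cite{LHY}. It becomes the leading interaction effect in mixtures whose mean-field (MF) attraction and repulsion nearly cancel. There it stabilizes quantum droplets \cite{Petrov2015,Droplets} and can govern the equation of state on its own \cite{Skov}.

A coherent coupling between the components reshapes this vacuum energy. After studies of the symmetric mixture \cite{Petrov2014,Cappellaro}, Lavoine {\it et al.} \cite{Lavoine} treated unequal scattering lengths $a_{\sigma\sigma'}$ at the point of vanishing mean field,
\be\label{Point}
a_{\1\2}=-\sqrt{a_{\1\1}a_{\2\2}},\qquad \alpha=\beta ,
\ee
where $\alpha=\sqrt{n_\1/n_\2}$ and $\beta=(a_{\2\2}/a_{\1\1})^{1/4}$. In units $\hbar=m=1$ their BMF energy density is
\be\label{E0}
E_0(b,\tO)=\frac{8b^{5/2}}{15\pi^2}\,I\!\left(\frac{\tO}{2b}\right),
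\ee
with $I(y)=(15/4)\int_0^1\sqrt{x(1-x)(x+y)}\,dx$. Here $b=4\pi|a_{\1\2}|n$, $n$ is the total density, and $\tO=\Omega(\alpha+1/\alpha)/2$ for a Rabi frequency $\Omega$. They confirmed the large-$\Omega$ behavior in $^{39}$K, but magnetic field noise kept the $n^{5/2}$ regime out of reach. Later work addressed three-body terms at strong coupling \cite{Hammond,Tiengo}, finite-range corrections in the symmetric case \cite{Chiquillo}, and liquid-gas transitions \cite{GuCui}. In these calculations the coupling is constant. For periodically driven condensates attention has centered on parametric instabilities \cite{Lellouch} and their suppression by shaping the drive \cite{Cruickshank}.

In this Letter we remove the conditions (\ref{Point}), the restriction to two states, and the restriction to a constant drive. We obtain one formula for the BMF energy in all these cases. We then prove that Eq.~(\ref{E0}) is extremal: it provides the upper bound, and at $\tO=0$ the lower bound, for any drive that does not heat the gas. Finally, we construct pulse trains that approach the lower bound and thereby give access to the $n^{5/2}$ regime. As in Ref.~\cite{Lavoine}, we work at zero temperature and at the Bogoliubov order. The proofs are given in the Supplemental Material.

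For atoms with $M$ internal states the Hamiltonian is
\begin{align}
\hat H=\int d{\bf r}\sum_{\sigma\sigma'}\Big\{&\hat\Psi^\dagger_\sigma\Big[-\frac{\nabla^2}{2}\delta_{\sigma\sigma'}+\xi_{\sigma\sigma'}(t)\Big]\hat\Psi_{\sigma'}\nonumber\\
&+\frac{g_{\sigma\sigma'}}{2}\hat\Psi^\dagger_\sigma\hat\Psi^\dagger_{\sigma'}\hat\Psi_{\sigma'}\hat\Psi_\sigma\Big\},
\end{align}
where $g_{\sigma\sigma'}=4\pi a_{\sigma\sigma'}$. The Hermitian matrix $\xi(t)$ is smooth and has period $T=2\pi/\omega$. Let $e^{-i\mu t}\psi_\sigma(t)$ be a uniform MF solution with periodic $\psi_\sigma$. Fluctuations around it are governed by
\be\label{H2}
\hat H_2=\sum_{\bf p}\Big[\hat\phi^\dagger_{\bf p}(\varepsilon+A)\hat\phi_{\bf p}+\tfrac12\big(\hat\phi^\dagger_{\bf p}B\hat\phi^\dagger_{-\bf p}+{\rm H.c.}\big)\Big],
\ee
where $\varepsilon=p^2/2$, $B_{\sigma\sigma'}=g_{\sigma\sigma'}\psi_\sigma\psi_{\sigma'}$, and
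\[
A_{\sigma\sigma'}=\xi_{\sigma\sigma'}+g_{\sigma\sigma'}\psi_\sigma\psi^*_{\sigma'}+\delta_{\sigma\sigma'}\Big(\sum_{\sigma''} g_{\sigma\sigma''}|\psi_{\sigma''}|^2-\mu\Big).
\]
The state $C(t)\exp(\frac12\sum_{\bf p}\hat\phi^\dagger_{\bf p}Z\hat\phi^\dagger_{-\bf p})\ket{0}$ solves the Schr\"odinger equation if
\be\label{Riccati}
i\dot Z=B+(\varepsilon+A)Z+Z(\varepsilon+A^{\rm T})+ZB^\dagger Z
\ee
and $i\dot C/C=\frac12\sum_{\bf p}\Tr B^\dagger Z$. The usual prescription $\varepsilon\to\varepsilon-i0$ selects one periodic solution $Z$. Denoting time averages by $\av{\cdot}$ and putting $e(\varepsilon)=\frac12\av{\Tr B^\dagger Z}$, we have
\be\label{Def}
\EB=\int\frac{d^3p}{(2\pi)^3}\left[e(\varepsilon-i0)+\frac{\av{\Tr B^\dagger B}}{4\varepsilon}\right].
\ee
The last term renormalizes the coupling constants. For a static stable mixture Eq.~(\ref{Def}) is the usual sum of zero-point energies. Under a periodic drive it is the quasienergy density of the squeezed vacuum. If some modes grow, $-2\im\EB$ is the decay rate of the vacuum per unit volume, as in pair creation by a strong field \cite{Schwinger}.

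Let $\gamma(s)$ be the sum of the positive growth rates of the Bogoliubov equations at $\varepsilon=-s$. It is obtained from one period of the evolution. Negative $s$ corresponds to real momenta and positive $s$ to imaginary ones. Our first result is
\be\label{Main}
\EB=\frac{1}{2\sqrt2\,\pi^2}\int_{-\infty}^{\infty}\sqrt{s-i0}\;\gamma(s)\,ds .
\ee
Instabilities at real momenta thus give the decay rate, and those at imaginary momenta give the energy. In particular, $\re\EB\ge0$ for every drive. We call a drive {\it heating-free} if $\gamma(s)=0$ for all $s<0$. The growth rate obeys the sum rules
\begin{align}
\int\gamma\,ds&=\frac{\pi}{2}\av{\Tr B^\dagger B},\label{Sum0}\\
\int s\gamma\,ds&=\frac{\pi}{4}\av{\Tr B^\dagger(AB+BA^{\rm T}-i\dot B)}.\label{Sum1}
\end{align}
Equation~(\ref{Main}) generalizes the contour deformation used in Ref.~\cite{Lavoine}. It rests on the relation between Lyapunov exponents and rotation numbers \cite{Thouless}, and the sum rules are trace formulas of the kind known for periodic Dirac operators \cite{Korotyaev}.

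We first apply Eq.~(\ref{Main}) to two statically coupled states, $\xi=-(\delta\sigma_z+\Omega\sigma_x)/2$, with arbitrary $g_{\sigma\sigma'}$. The MF equations relate the polarization to the detuning by $\delta=\Omega(\alpha-1/\alpha)/2+\Delta$, where $\Delta=(g_{\1\1}-g_{\1\2})n_\1-(g_{\2\2}-g_{\1\2})n_\2$. In the basis formed by the condensate spinor $\ket{-}$ and the orthogonal state $\ket{+}$, the matrix $B$ has the elements
\begin{gather*}
B_{--}=\sum_{\sigma\sigma'}g_{\sigma\sigma'}\frac{n_\sigma n_{\sigma'}}{n},\qquad B_{-+}=\frac{\sqrt{n_\1n_\2}}{n}\Delta,\\
B_{++}=(g_{\1\1}+g_{\2\2}-2g_{\1\2})\frac{n_\1n_\2}{n}.
\end{gather*}
In terms of the polynomials
\begin{align*}
S&=s(s-2B_{--})+(s-\tO)(s-\tO-2B_{++}),\\
D&=s(s-\tO)\big[(s-2B_{--})(s-\tO-2B_{++})-4B_{-+}^2\big]
\end{align*}
the growth rate is
\be\label{Static}
\gamma^2=\begin{cases}(\sqrt{S^2-4D}-S)/2,& D<0,\\[2pt] \max(0,\,2\sqrt D-S),& D\ge0.\end{cases}
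\ee
It vanishes outside the smallest interval containing the four zeros of $D$. The general BMF energy, left in Ref.~\cite{Lavoine} as a subtracted integral over all momenta, is therefore an integral over a finite interval, as in Eq.~(\ref{E0}). Under the conditions (\ref{Point}) we have $B_{--}=B_{-+}=0$ and $B_{++}=b$. Then $\gamma=\sqrt{b^2-(s-\tO-b)^2}$ is a semicircle, and Eq.~(\ref{Main}) reduces to Eq.~(\ref{E0}).

This semicircle is extremal. For a general system define $b_*$ and $\Omega_*$ by
\[
b_*^2=\frac{\av{\Tr B^\dagger B}}{M},\qquad \Omega_*+b_*=\frac{\int s\gamma\,ds}{\int\gamma\,ds}.
\]
By Eqs.~(\ref{Sum0}) and (\ref{Sum1}) both are simple averages over the MF solution. Our second result is that every heating-free drive has $\Omega_*\ge0$ and
\be\label{Bounds}
M E_0(b_*,0)\le\EB\le M E_0(b_*,\Omega_*).
\ee
Modes that decouple and have no pairing term need not be counted in $M$.

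We now return to the point (\ref{Point}) and modulate $\Omega(t)$ and $\delta(t)$ together, keeping $\delta/\Omega=(\beta-1/\beta)/2$. The dressed states do not change, and up to a constant $\xi=\tO(t)\ket{+}\!\bra{+}$. The condensate stays in $\ket{-}$ with zero MF energy, so the whole response to the modulation is a BMF effect. The $\ket{-}$ mode is free, and the $\ket{+}$ mode has $A=\tO(t)+b$ and $B=b$. With $\bO=\av{\tO}$, Eq.~(\ref{Bounds}) becomes
\be\label{Bounds1}
\frac{8b^{5/2}}{15\pi^2}\le\EB\le E_0(b,\bO).
\ee
Equality on the right holds only for a constant drive. Any modulation that does not heat the gas therefore lowers its BMF energy, but never below the LHY value.

To see which modulations are heating-free, choose $\Omega_0$ such that $\bO-\Omega_0$ is a multiple of $\omega/2$. Write $\tO=\Omega_0+\dot\theta/2$ and
\[
q(t)=e^{i\theta(t)}=\sum_m q_me^{im\omega t},\qquad \Omega_m=\Omega_0+\frac{m\omega}{2}.
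\]
If no $\Omega_m$ vanishes, the low-density equation of state is
\be\label{Side}
\EB=\frac{b^2}{4\sqrt2\,\pi}\sum_m|q_m|^2\sqrt{\Omega_m+b-i0}+O(b^4).
\ee
The two- and three-body couplings of Ref.~\cite{Lavoine}, proportional to $\tO^{1/2}$ and $\tO^{-1/2}$, are thus averaged over the sidebands. Sidebands with $\Omega_m<0$ heat the gas. Taking $0\le\Omega_0<\omega/2$, we see that they are absent exactly when $q$ has no negative harmonics. The same condition defines the minimal excitations of a Fermi sea, and its solutions are sums of Lorentzian pulse trains \cite{Levitov}.

The simplest is one $\pi$ pulse of width $\tau$ per period,
\be\label{Pulses}
\tO(t)=\Omega_0+\sum_{j=-\infty}^{\infty}\frac{\tau}{(t-jT)^2+\tau^2}.
\ee
It has $\bO=\Omega_0+\omega/2$, $q_0=r$, and $q_m=-(1-r^2)r^{m-1}$ for $m\ge1$, where $r=e^{-\omega\tau}$. Assume that
\be\label{Range}
0\le\Omega_0\le\frac{\omega}{10},\quad b\le c_1\omega,\quad \Omega_0+(1-r)b\ge c_2\frac{b^2}{\omega},
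\ee
where $c_1$ and $c_2$ are positive constants independent of all parameters. The $m=0$ sideband must now be resummed, and we find
\begin{align}
\EB={}&E_0\big(rb,\,\Omega_0+(1-r)b\big)\nonumber\\
&+\frac{b^2(1-r^2)^2}{4\sqrt2\,\pi}\sum_{m\ge1}r^{2m-2}\sqrt{\Omega_m+b},\label{EOS}
\end{align}
with an error $O(b^3\sqrt{\Omega_0+b}/\omega)$ that is uniform in $r$. The decay rate is only $O(b^6\omega^{-7/2})$. Moreover, at a given density a zero-mean correction to the waveform, of size $O(b^2/\omega^2)$ relative to its peak, makes it {\it exactly} heating-free. Equation~(\ref{EOS}) also holds for the corrected pulses if $1-r\ge(b/\omega)^4$.

For narrow pulses the second line of Eq.~(\ref{EOS}) is $b^2\omega\sqrt\tau/(8\sqrt{2\pi})$. When $\omega^2\tau\ll b\ll\omega$, we therefore obtain $\EB\approx E_0(b,\Omega_0)$. The whole crossover of Eq.~(\ref{E0}) is then controlled by the small offset $\Omega_0$, although the mean Rabi frequency is much larger than $b$. The reason is that a fast $\pi$ pulse reverses the sign of $\hat\phi_+$ and leaves pairs unchanged. Letting $\Omega_0/b\to0$ shows that the lower bound in Eq.~(\ref{Bounds1}) is approached at arbitrarily large $\bO$.

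Broad pulses also produce the nonanalytic law. At $\Omega_0=0$ the first line of Eq.~(\ref{EOS}) is
\be
\frac{8b^{5/2}}{15\pi^2}\;r^{5/2}I\!\left(\frac{1-r}{2r}\right),
\ee
which is $26\%$ of the LHY value for $r=0.5$ and $65\%$ for $r=0.8$. For the $^{39}$K mixture of Ref.~\cite{Lavoine}, $n=10^{14}\,$cm$^{-3}$ gives $b/2\pi\approx0.9\,$kHz. A train with $\bO/2\pi=10\,$kHz and $r=0.5$ has $b/\omega\approx0.05$ and peaks at $30\,$kHz, within the range used there. The two-body term in the second line is still the larger one in this example. It can be reduced by narrowing the pulses or offset by a weak MF attraction.

The pulses retain the noise protection of a strong drive, as in dynamical decoupling \cite{Edri}. A slow detuning error $\Delta\delta$ couples the dressed states with strength $v=\beta\Delta\delta/(1+\beta^2)$. For $b\ll\omega$ the admixture $u$ of $\ket{+}$ obeys $i\dot u=\tO(t)u+v$. Integrating over one period shows that the periodic solution satisfies $|u|\le|v|T/|1-e^{-i\bO T}|$. The residual MF scattering length is thus, to order $v^2$,
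\be
4|a_{\1\2}|\av{(\re u)^2}\le\frac{|a_{\1\2}|v^2T^2}{\sin^2(\bO T/2)}.
\ee
For $\Omega_0\ll\omega$ we have $\bO T\approx\pi$. The bound is then $\pi^2/4$ times the value $4|a_{\1\2}|v^2/\bO^2$ for a constant drive with the same mean, and it stays finite as $\Omega_0\to0$. The error also shifts $\Omega_0$ by $\Delta\delta(\beta^2-1)/(\beta^2+1)$, about $0.22\,\Delta\delta$ in $^{39}$K, and this shift must remain small compared with $b$.

In conclusion, the BMF energy of any uniform, periodically driven condensate is fixed by one nonnegative function, the growth rate $\gamma(s)$. Without heating it lies between the two sharp bounds (\ref{Bounds}). Lorentzian pulse trains separate the Rabi frequency that protects the spin state from the one that enters the equation of state, which offers a route to the LHY regime without a quieter magnetic field. Our treatment assumes $na_{\sigma\sigma'}^3\ll1$ and drive frequencies far below $1/a_{\sigma\sigma'}^2$. Collisions between quasiparticles, which can cause heating at higher order in the gas parameter, are not included.

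\clearpage
\onecolumngrid
\begin{center}
{\large\bf Supplemental material: Beyond-mean-field energy of a Rabi-coupled\\ Bose-Einstein condensate under an arbitrary periodic drive}
\end{center}
\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{equation}{0}

\section{Growth rate and BMF energy for a general drive}

The Bogoliubov equations associated with Eq.~(\ref{H2}) are
\be\label{Lin}
i\dot x=(\varepsilon+A)x+By,\qquad -i\dot y=B^\dagger x+(\varepsilon+A^{\rm T})y,
\ee
where $x$ and $y$ have $M$ components. For complex $\varepsilon$ they imply
\be\label{Form}
\frac{d}{dt}\left(|x|^2-|y|^2\right)=2\im\varepsilon\,\left(|x|^2+|y|^2\right).
\ee
Let $U(\varepsilon)$ be the propagator over one period and $\lambda_j$ its $2M$ eigenvalues. For all complex $s=-\varepsilon$ we define the continuous function
\be\label{gammaDef}
\gamma(s)=\frac1T\sum_j\max(0,\ln|\lambda_j|).
\ee

Take $\im\varepsilon<0$. By Eq.~(\ref{Form}) no $\lambda_j$ lies on the unit circle. Scaling $B$ continuously to zero then shows that exactly $M$ of them lie outside it. The corresponding solutions vanish as $t\to-\infty$, so they have $|x|<|y|$. Arrange them as the columns of matrices $X$ and $Y$. Then $Y$ is invertible, and $Z=XY^{-1}$ is a periodic solution of Eq.~(\ref{Riccati}), analytic in $\varepsilon$, with operator norm below one. Conversely, any periodic solution with norm below one defines an invariant subspace on which $|x|<|y|$. By Eq.~(\ref{Form}) this is the growing subspace. The solution $Z$ is therefore unique, and in particular symmetric.

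The second of Eqs.~(\ref{Lin}) gives $\det Y(t+T)=e^{iTw}\det Y(t)$, where
\be\label{w}
w(\varepsilon)=M\varepsilon+\av{\Tr A}+2e(\varepsilon),\qquad \im w(\varepsilon)=-\gamma(-\varepsilon).
\ee
The number $e^{iTw}$ is a nonzero eigenvalue of the $M$th exterior power of $U$, which is entire in $\varepsilon$. Hence $w$ extends continuously to the real axis, where $\im e=-\gamma/2$. Since $e$ is bounded, its imaginary part is the Poisson integral of these boundary values. In particular,
\be\label{Poisson}
-\im e(-i\eta)=\frac1{2\pi}\int\frac{\eta\,\gamma(s)}{s^2+\eta^2}\,ds,\qquad \eta>0.
\ee

For $\varepsilon=-i\eta$, Eq.~(\ref{Riccati}) is equivalent to
\[
Z(t)=-i\int_0^\infty e^{-2\eta t'}\left[B+AZ+ZA^{\rm T}+ZB^\dagger Z\right]_{t-t'}dt'.
\]
Thus $Z=O(1/\eta)$. Iterating and integrating by parts, we find
\be\label{Asym}
e(\varepsilon)=-\frac{\av{\Tr B^\dagger B}}{4\varepsilon}+\frac{\av{\Tr B^\dagger(AB+BA^{\rm T}-i\dot B)}}{8\varepsilon^2}+O(\eta^{-3}).
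\ee
Both coefficients are real. Comparison with Eq.~(\ref{Poisson}) and monotone convergence give Eq.~(\ref{Sum0}) and show that $\int s^2\gamma\,ds$ is finite. As $e(-i\infty)=0$, we conclude that
\be\label{Cauchy}
e(\varepsilon)=-\frac1{2\pi}\int\frac{\gamma(s)}{s+\varepsilon}\,ds .
\ee
The $\varepsilon^{-2}$ term of Eq.~(\ref{Asym}) now gives Eq.~(\ref{Sum1}).

Using Eqs.~(\ref{Sum0}) and (\ref{Cauchy}) and $d^3p/(2\pi)^3=\sqrt\varepsilon\,d\varepsilon/(\sqrt2\pi^2)$, we write Eq.~(\ref{Def}) as
\[
\EB=\lim_{\eta\to0^+}\frac{1}{2\sqrt2\,\pi^3}\int ds\,\gamma(s)\int_0^\infty\sqrt\varepsilon\left(\frac1\varepsilon-\frac1{\varepsilon+s-i\eta}\right)d\varepsilon .
\]
The double integral converges absolutely for $\eta>0$. The inner integral equals $\pi\sqrt{s-i\eta}$, which proves Eq.~(\ref{Main}).

\section{Static coupling at arbitrary detuning and scattering lengths}

For a static drive we take $\psi_\sigma=\sqrt{n_\sigma}$, so that $A$ and $B$ are real. The MF equation reads $h\psi=0$ with $h=A-B$. The off-diagonal element of $h$ is $-\Omega/2$, so
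\[
h=\frac\Omega2\begin{pmatrix}1/\alpha&-1\\-1&\alpha\end{pmatrix}=\tO\ket{+}\!\bra{+}.
\]
The squared mode frequencies $E_1^2$ and $E_2^2$ at $\varepsilon=-s$ are the eigenvalues of $(h-s)(h+2B-s)$. Its trace is $S$ and its determinant is $D$. The growth rate is $\gamma=|\im E_1|+|\im E_2|$.

If $D<0$, exactly one eigenvalue is negative, which gives the first line of Eq.~(\ref{Static}). If $D\ge0$ and both eigenvalues are nonnegative, then $\gamma=0$ and $S\ge2\sqrt D$. If both are nonpositive, or if they are complex conjugates, then $\gamma^2=2\sqrt D-S$. This gives the second line. The zeros of $D$ are the eigenvalues of $h$ and $h+2B$. When $s$ lies above or below all of them, the two factors are definite and of the same sign, so $\gamma=0$.

As a check, let $|B_{ij}|\ll\tO$ and $B_{--}>0$. To leading order $\gamma$ consists of a semicircle on $(0,2B_{--})$, a peak of area $\pi B_{-+}^2$ at $s=\tO/2$, and a peak of area $\pi B_{++}^2/2$ at $s=\tO$. The semicircle gives the LHY term of the dressed state. The peaks give $\sqrt{\tO}\,(\sqrt2B_{-+}^2+B_{++}^2)/(4\sqrt2\pi)$, in agreement with the second-order two-body term of Ref.~\cite{Tiengo}.

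\section{Bounds for heating-free drives}

We first show that $k(s)=-\re w(-s-i0)/M$ is nondecreasing on the real axis. This is known for periodic Dirac operators \cite{Korotyaev}, and the argument is short. The function $T\gamma$ is the logarithm of the spectral radius of the direct sum of all exterior powers of $U$. It is therefore subharmonic in $s$. Equations~(\ref{Lin}) give $\det U=1$ and $U(\varepsilon^*)^\dagger\Sigma U(\varepsilon)=\Sigma$, where $\Sigma={\rm diag}(1,-1)$ in the $(x,y)$ blocks. Hence $\gamma(s^*)=\gamma(s)$. By Eq.~(\ref{w}), $\gamma$ is harmonic off the real axis. Its Laplacian is thus a nonnegative measure on that axis, equal to twice the upward normal derivative. By the Cauchy-Riemann equations this measure is $2M\,dk$.

Let $\gamma$ vanish for $s<0$, and let $b_*>0$. We compare $\gamma/M$ with the semicircle $\gamma_c(s)=\sqrt{b_*^2-(s-c)^2}$ on $J=(c-b_*,c+b_*)$, where $c\ge b_*$. By Eq.~(\ref{Sum0}) the two have the same area. Define
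\be
F(s)=\frac1\pi\int_0^\infty\frac{\gamma(s')/M-\gamma_c(s')}{s'-s}\,ds'=-\frac{w(-s)}{M}-\sqrt{(s-c)^2-b_*^2}+{\rm const},
\ee
where the second form holds for $\im s>0$ and the root behaves as $s$ at infinity. On $J$ we have $\re F=k+{\rm const}$. On the rest of the real axis, $\im F=\gamma/M\ge0$. From Eqs.~(\ref{Def}) and (\ref{Cauchy}),
\be\label{Diff}
\EB-ME_0(b_*,c-b_*)=-\frac M2\int\frac{d^3p}{(2\pi)^3}F(-\varepsilon).
\ee
It remains to find the sign of $F(-\varepsilon)$ for $\varepsilon>0$. We make two choices of $c$ and of an auxiliary function $R$:
\begin{align*}
\text{(i)}\quad&c=b_*,&&R(s)=\sqrt{(s-2b_*)/s},&&R(\infty)=1;\\
\text{(ii)}\quad&c=\Omega_*+b_*,&&R(s)=\sqrt{(s-c)^2-b_*^2},&&R(s)\sim s.
\end{align*}
In both cases $R$ is cut along $J$, and $R=i|R|$ on the upper side of the cut. To the right of $J$, $R$ is positive. To the left of $J$, it is positive in case (i) and negative in case (ii). Put
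\be\label{Phi}
\Phi(s)=R(s)\frac{s-s_1}{s+\varepsilon},\qquad\text{with $s_1\in J$ fixed by}\quad\int_J|R(s)|\frac{s-s_1}{s+\varepsilon}\,ds=0 .
\ee

The difference $\gamma/M-\gamma_c$ has $j=1$ vanishing moment in case (i) and $j=2$ in case (ii). Hence $F$ is $s^{-j}$ times the Cauchy transform of an integrable function, while $\Phi=O(s^{j-1})$. The mean of $|\Phi F|$ over the annulus $L<|s|<2L$ is therefore $O(L^{-2})$, and large circles do not contribute to contour integrals of $\Phi F$. This function is analytic off $[0,\infty)$ except for the pole at $-\varepsilon$. Cauchy's theorem gives
\be\label{Key}
-\pi(\varepsilon+s_1)R(-\varepsilon)F(-\varepsilon)=\int_J|R(s)|\frac{(s-s_1)[k(s)-k(s_1)]}{s+\varepsilon}\,ds+\frac1M\int_{[0,\infty)\setminus J}\Phi(s)\gamma(s)\,ds .
\ee
We have used Eq.~(\ref{Phi}) to subtract a constant from $\re F$ in the first integral. That integral is nonnegative because $k$ is nondecreasing. The second is nonnegative because $\Phi\ge0$ on its domain. Thus $R(-\varepsilon)F(-\varepsilon)\le0$.

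In case (i) we obtain $F(-\varepsilon)\le0$, and Eq.~(\ref{Diff}) gives the lower bound. At large $\varepsilon$ we have $F(-\varepsilon)=-b_*^2\Omega_*/(2\varepsilon^2)+o(\varepsilon^{-2})$, so $\Omega_*\ge0$. The choice (ii) is therefore allowed. It gives $F(-\varepsilon)\ge0$, which is the upper bound. This proves Eq.~(\ref{Bounds}).

Equality in the upper bound forces $F\equiv0$, that is, $\gamma=M\gamma_c$. For the single mode with $A=\tO(t)+b$ and $B=b$, one more iteration in Eq.~(\ref{Asym}) gives the term $-b^2(\av{A^2}+b^2/4)/(4\varepsilon^3)$. Hence
\[
\int(s-\bO-b)^2\gamma\,ds=\frac{\pi b^2}{2}\left[\frac{b^2}{4}+\av{(\tO-\bO)^2}\right].
\]
This agrees with the semicircle only for constant $\tO$.

\section{Equation of state for a modulated Rabi frequency}

Put $Z=e^{-i\theta}\zeta$, $z=s-\Omega_0-b$, and $z_m=m\omega/2$. In terms of Fourier components, Eq.~(\ref{Riccati}) becomes
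\be\label{Fourier}
2(z-z_m)\zeta_m=b\,(q+q^*\zeta^2)_m,\qquad e=\frac b2\av{q^*\zeta}.
\ee
We use the norm $\|f\|=\sum_m\rho^{|m|}|f_m|$, which obeys $\|fg\|\le\|f\|\|g\|$ for $\rho\ge1$. For a general drive we take $\rho=1$. For the pulses (\ref{Pulses}), $q$ is
\[
q^L=\frac{r-e^{i\omega t}}{1-re^{i\omega t}},
\]
and we take $\rho=2/(1+r)$. Then $\|q^L\|=2+3r\le5$, which makes the estimates below uniform in $r$.

Let $d=\min_m|z-z_m|$. If $d\ge2b\|q\|$, solving Eq.~(\ref{Fourier}) for $\zeta_m$ defines a contraction of the ball $\|\zeta\|\le1/2$. For $\im s>0$ its fixed point is the solution $Z$ found above. For real $s$ it yields a Floquet solution with $|x|^2-|y|^2\ne0$. This quantity is conserved, so both multipliers have unit modulus and $\gamma=0$. Hence $\gamma$ is confined to the windows $|z-z_m|<2b\|q\|$. Outside them, iteration gives $e=e_2+e_4+O(b^6/d^5)$, where
\be\label{e24}
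e_2=\frac{b^2}{4}\sum_m\frac{|q_m|^2}{z-z_m},\qquad e_4=\frac{b^2}{4}\sum_m\frac{q_m^*\,(q^*\zeta^{(1)}\zeta^{(1)})_m}{z-z_m}=O(b^4/d^3),\qquad \zeta^{(1)}_m=\frac{b\,q_m}{2(z-z_m)}.
\ee

By Eq.~(\ref{Cauchy}), $e-e_2=(2\pi)^{-1}\int d\nu(s')/(s-s')$ with
\[
d\nu=\Big[\gamma(s)-\frac{\pi b^2}{2}\sum_m|q_m|^2\delta(s-\Omega_m-b)\Big]ds .
\]
This measure has zero total mass, so the kernel can be subtracted once to make it decay as $s^{-2}$. Take a vertical line $\re s=s_0\ge0$ that avoids the windows. Closing the contour to the right gives
\be\label{Line}
\int_{s_0}^\infty\sqrt s\,d\nu=i\int_{s_0-i\infty}^{s_0+i\infty}\sqrt s\,(e-e_2)\,ds .
\ee
A mirror identity with $\sqrt{-s}$ holds to the left of a line with $s_0\le0$. If no $\Omega_m$ vanishes and $b$ is small, we can take $s_0=0$ in both. The right-hand sides are then $O(b^4)$, and Eq.~(\ref{Main}) gives Eq.~(\ref{Side}).

For the pulses we use the lines $\re z=\pm\omega/4$, which divide Eq.~(\ref{Main}) into three parts.

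(a) To the right of $\re z=\omega/4$, Eq.~(\ref{Line}) gives the second line of Eq.~(\ref{EOS}), with an error $O(b^4\omega^{-3/2})$.

(b) To the left of $\re z=-\omega/4$ we have $d\nu=\gamma\,ds$, since $q^L_m=0$ for $m<0$. For the same reason $e_4$ has no poles there and drops out of the line integral. This part is therefore $O(b^6\omega^{-7/2})$.

(c) Only the window $z=O(b)$ lies between the lines. After the phases $e^{\mp i\theta/2}$ are removed from $x$ and $y$, Eqs.~(\ref{Lin}) read $i\dot x=-zx+bqy$ and $-i\dot y=bq^*x-zy$. The generator is $O(b)$, so the Magnus series converges for small $b/\omega$. The propagator equals that of a constant system of the same form, with $z$ replaced by $z+O(b^2/\omega)$ and $bq$ by $bq_0+O(b^2/\omega)$. Hence $\gamma$ lies between two semicircles centered at $s=\Omega_0+b$, with radii $rb\pm O(b^2/\omega)$. By the last condition in Eq.~(\ref{Range}) both lie in $s\ge0$. This part is real and equals the first line of Eq.~(\ref{EOS}), with an error $O(b^3\sqrt{\Omega_0+b}/\omega)$.

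Adding the three parts proves Eq.~(\ref{EOS}) and the estimate of the decay rate.

\section{Pulse trains without heating}

We now modify $q^L$ so that $\gamma$ vanishes for all $z<-\omega/4$. Consider series $\zeta=\sum_m\zeta_m(z)e^{im\omega t}$ whose coefficients are bounded and analytic in the half-plane $\re z<-\omega/4$. Their norm is $\sum_m\rho^{|m|}\sup_z|\zeta_m|$. Define
\[
(\mathcal RG)_m=\frac{G_m(z)}{z-z_m}\quad(m\ge0),\qquad(\mathcal RG)_m=\frac{G_m(z)-G_m(z_m)}{z-z_m}\quad(m<0).
\]
Every $z_m$ is at least $\omega/4$ away from the boundary of the half-plane. The maximum principle then gives $\|\mathcal R\|\le8/\omega$. For $\|q\|\le6$ and small $b/\omega$, the equation
\be\label{Mod}
\zeta=\frac b2\,\mathcal R(q+q^*\zeta^2)
\ee
is a contraction. Its solution and the Lipschitz constant of that solution in $q$ are both $O(b/\omega)$. It also solves Eq.~(\ref{Fourier}) in the whole half-plane, provided that
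\be\label{Obstruction}
P_-q+N(q)=0,\qquad N(q)=\sum_{m<0}(q^*\zeta^2)_m(z_m)\,e^{im\omega t}.
\ee
Here $P_-$ keeps the negative harmonics. The norm and the Lipschitz constant of $N$ are $O(b^2/\omega^2)$.

We must solve Eq.~(\ref{Obstruction}) while keeping $|q|=1$. For $f=P_-f$ put
\be
q=q^Le^{i\varphi},\qquad \varphi=-iq^{L*}f+iq^Lf^* .
\ee
The phase $\varphi$ is real. Moreover, $iq^L\varphi=f-(q^L)^2f^*$, and the last term has only positive harmonics. Hence $P_-q=f+Q(f)$, where $Q(f)=P_-[q^L(e^{i\varphi}-1-i\varphi)]$ is of second order in $f$. Equation~(\ref{Obstruction}) becomes
\[
f=-Q(f)-N(q).
\]
For small $b/\omega$ this is a contraction of a ball of radius $O(b^2/\omega^2)$, uniformly in $r$. Iteration from $f=0$ converges, and to leading order
\[
f_m=\frac{b^2}{\omega^2}(1-r^2)\,r^{|m|-1}\Big(\sum_{j\ge0}\frac{q^L_jr^j}{j+|m|}\Big)^2,\qquad m<0 .
\]

The corrected drive is Eq.~(\ref{Pulses}) plus $\dot\varphi/2$. It is analytic in $t$ because $\rho>1$, and it has the same mean. Since $\ln\rho\ge(1-r)/2$, we have $|\dot\varphi|=O(b^2/[\omega(1-r)])$, which is $O(b^2/\omega^2)$ relative to the peak of the pulses. For every real $z<-\omega/4$ there is now a periodic solution with $|Z|<1$, so $\gamma=0$ there. Step (c) still applies, because $q_0=r+O(b^2/\omega^2)$. Therefore $\gamma$ vanishes for all $s<0$, and the drive is exactly heating-free.

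Step (a) also applies, with the corrected coefficients $q_m$. Let $\kappa=\|q-q^L\|=O(b^2/\omega^2)$. Since $\sum_m m|q^L_m|^2=1$ and $|q_m-q_m^L|\le\kappa\rho^{-|m|}$, the sum $\sum_{m\ge1}\sqrt m\,|q_m|^2$ changes by $O(\kappa+\kappa^2/\sqrt{1-r})$. For $1-r\ge(b/\omega)^4$ the resulting change in the energy is $O(b^4\omega^{-3/2})$, within the error of Eq.~(\ref{EOS}).

Finally, fix $b$, choose $1-r=(b/\omega)^2$ and $\Omega_0=c_2b^2/\omega$, and let $\omega\to\infty$. The first line of Eq.~(\ref{EOS}) tends to $E_0(b,0)$. The second line is $O(b^2\sqrt{\omega(1-r^2)})$ by the Cauchy-Schwarz inequality and tends to zero, as does the error term. These heating-free drives thus approach the lower bound in Eq.~(\ref{Bounds1}) while $\bO\to\infty$.

\end{document}
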